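\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Inv}{Inv}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Zbb}{\mathbb{Z}}
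\newcommand{\substruct}{\preccurlyeq}
\newcommand{\rest}{\mathord{\upharpoonright}}
\newcommand{\jumpone}{\mathord{=}^{+}}
\newcommand{\jumptwo}{\mathord{=}^{++}}
\newcommand{\iso}[1]{\mathord{\cong}_{#1}}

\title{Augments on demand: discrete orders without Borel completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every complete countable theory can be extended by new sorts,
with no new structure on the old ones, to a complete theory whose isomorphism
relation on countable models is Borel. In particular, a theory can define an
infinite discrete linear order, or have a Borel complete definable part,
without being Borel complete. This answers two questions of Tanovi\'c. We also
construct a Borel complete theory which stops being Borel complete when one
element is named.
\end{abstract}

\maketitle

\section{Introduction}

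This paper is about whether one complicated definable set forces a theory to
have a complicated class of countable models. The problem was posed by
Tanovi\'c \cite{Tan}. We relate it to the notion of
\emph{augmentability}, which Boissonneau, De Mase, Jahnke and Touchard
\cite{BDJT} used to study definable valuations.

\subsection{Discrete orders}

A theory $T$ is \emph{Borel complete} if the isomorphism relation $\iso{T}$ on
its countable models is as complicated as possible for Borel reducibility.

Tanovi\'c proved that a complete countable theory with a definable infinite
discrete linear order has continuum many countable models
\cite[Theorem 1]{Tan}. His proof codes arbitrary countable linear orders into
models, and linear orders form a Borel complete class. This led him to the
questions below. Here $T_\theta$ denotes the theory of the structure induced on
the set defined by a formula $\theta(x)$.

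\begin{question*}[{\cite[Questions 1 and 4]{Tan}}]\
\begin{itemize}
\item Is every countable complete theory that interprets an infinite discrete
order Borel complete?
\item If $T_\theta$ is Borel complete for some formula $\theta(x)$, must $T$ be
Borel complete?
\end{itemize}
\end{question*}

Both answers are negative, and one theory witnesses this.

\begin{thmx}\label{thmA}
There are a complete, decidable, one-sorted theory $T$ in a countable language
and a formula $\theta(x)$ such that:
\begin{enumerate}
\item $\theta$ defines a stably embedded set whose induced structure is that of
a pure discrete linear order without endpoints, so that $T_\theta$ is Borel
complete;
\item $\iso{T}$ is Borel, so that $T$ is not Borel complete.
\end{enumerate}
\end{thmx}

\noindent This is proved in Section~\ref{sec:discrete}.

\subsection{Augmentability}

There is a good reason to expect positive answers. A discrete order has room
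for an \emph{augment}: a block, here a copy of $\Zbb$, whose insertion gives an
elementary extension. By stacking augments along a linear order, one codes that
order. Every non-trivial ordered abelian group also has an augment
\cite{BDJT}, and the same strategy succeeds there.

\begin{thmx}\label{thmB}
The theory of any non-trivial ordered abelian group is Borel complete.
\end{thmx}

\noindent This is Theorem~\ref{thm:oag}. Tanovi\'c's questions thus come down
to the following one.

\begin{question}\label{que:stack}
Can a theory prevent augments from being stacked freely, without putting any
new structure on the set in which they live?
\end{question}

Our answer resembles the dichotomy on which \cite[Section 2]{BDJT} is built.
By Beth's theorem, either a valuation is definable, or some model carries two
indistinguishable candidates for it. In the second case, the layer between the
two candidates is an augment. We make a dichotomy of this kind hold
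\emph{inside every model}.

Over each place $e$ where an augment could be inserted, we put a fibre of new
points, labelled by reals and mapping onto a given sort. The axioms say that two
points of the fibre with the same label produce an augment at $e$. So a model
which leaves out the augment at $e$ has to give different labels to all these
points. Its elements are then pinned down by reals over $e$, and it is easy to
classify. A model which leaves out no augment is homogeneous, and it is easy to
classify too. Nothing here is specific to orders.

\begin{thmx}\label{thmC}
Every complete countable theory $T_0$ is fully embedded in a complete countable
theory $T$ such that $\iso{T}$ is Borel reducible to $\jumptwo$, the equality
of countable sets of countable sets of reals.
\end{thmx}

\noindent This is Corollary~\ref{cor:main}. ``Fully embedded'' means that the
sorts of $T_0$ are stably embedded and carry no new structure. Hence Borel
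completeness does not follow from interpreting any given theory, even true
arithmetic. The bound is close to the best one for theories with uncountably
many types, see Remark~\ref{rem:lower}.

\subsection{Naming a constant}

Laskowski asked whether Borel completeness can be gained or lost by naming a
constant, see \cite[Question 3]{Tan}. Our axioms can be made to take effect only
when a certain type is realised, which gives:

\begin{thmx}\label{thmD}
There are a structure $M$ in a countable language and an element $d\in M$ such
that $\Th(M)$ is Borel complete, while isomorphism for $\Th(M,d)$ is Borel.
\end{thmx}

\noindent This is proved in Section~\ref{sec:constant}. The type of $d$ is not
isolated. Laskowski's question for isolated types is not addressed here, and
neither is the possibility of gaining Borel completeness.

\bigskip

The paper is arranged as follows. In Section~\ref{sec:stack} we stack augments
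in pure ordered structures. The rest of the paper does not depend on
Theorem~\ref{thmB}, which is the only place where a result of \cite{BDJT} is
used. We build the theory $T$ in
Section~\ref{sec:demand}, classify its countable models in
Section~\ref{sec:class}, and derive Theorems~\ref{thmA} and~\ref{thmD} in
Section~\ref{sec:app}.

\subsection{Historical remarks on countable models of ordered structures}

Rubin \cite{Rub} proved Vaught's conjecture for coloured linear orders, and
Shelah \cite{She} proved it for theories with a linear order and Skolem
functions. Once Friedman and Stanley \cite{FS} had introduced Borel
reducibility, such counting results were refined. Rast \cite{Rast} determined
the complexity of isomorphism for theories of coloured linear orders. Rast and
Sahota \cite{RS} did so for o-minimal theories, and their work contains the
divisible case of Theorem~\ref{thmB}. Coskey and Kossak \cite{CK} showed that
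all completions of Peano arithmetic are Borel complete. Clemens and Coskey
\cite[Remark 9.15]{CC}, following a suggestion of Enayat, deduced from \cite{She}
lower bounds for theories with Skolem functions and elementary end extensions.
All these results pointed towards a positive answer to the questions above.

It was known that Borel completeness can be lost by adding structure to the
same universe: Laskowski and Ulrich \cite{LU} showed that a large class of
theories have Borel complete reducts. In Theorem~\ref{thmC}, by contrast, the
original sorts acquire no new definable sets.

Two of our tools are standard. Labelling points by independent unary predicates
is a familiar way to bound the size of a model which omits a type. Generic
functions go back to Winkler \cite{Win}, see also Kruckman and Ramsey
\cite{KR}. What we add is the axiom (A2) below, which ties the values of a
generic function to the labels, and its iteration over all sorts.

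\subsection{Notation}

\subsubsection{Theories}
Languages are countable and may have countably many sorts, all of them
non-empty. Tuples are finite, and $a\equiv a'$ means that $a$ and $a'$ have the
same type over $\emptyset$. A structure is \emph{homogeneous} if, for all tuples
$a\equiv a'$ and every element $c$, there is $c'$ with $ac\equiv a'c'$.

Let $T\subseteq T'$ be complete theories in languages $\Lcal\subseteq\Lcal'$,
and call the sorts of $\Lcal$ \emph{old}. We say that $T$ is \emph{fully
embedded} in $T'$ if the following hold:
\begin{itemize}
\item every $\Lcal'$-formula with free variables in old sorts is equivalent
modulo $T'$ to an $\Lcal$-formula;
\item in every model of $T'$, every parametrically definable subset of a
product of old sorts is defined by an $\Lcal$-formula with parameters in old
sorts.
\end{itemize}

\subsubsection{Borel reducibility}
Countable models are coded on $\mathbb N$ in the usual way, and $\leqslant_B$
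denotes Borel reducibility. Sequences of reals are $\jumpone$-equivalent if they
enumerate the same set. Sequences of such sequences are $\jumptwo$-equivalent if
they enumerate the same set of sets. Both relations are Borel. We use two
results of \cite{FS}: isomorphism of countably infinite linear orders is Borel
complete, and a Borel complete isomorphism relation is not Borel.

\subsubsection{Ordered structures}
The order types of $\Zbb$ and $\mathbb Q$ are $\zeta$ and $\eta$, and
$\sum_I\zeta$ is the ordered sum of copies of $\zeta$ along $I$. For ordered
abelian groups, $\oplus$ is the lexicographic sum, with finite supports and with
the earlier summands dominating the later ones.

\section{Augmentability and Borel Completeness}\label{sec:stack}

We first look at theories in which augments can be stacked freely.

\begin{example}\label{ex:zeta}
For every non-empty linear order $I$ we have $\sum_I\zeta\equiv\zeta$. One
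recovers $I$ from $\sum_I\zeta$ by identifying points at finite distance. Hence
$\Th(\Zbb,<)$ is Borel complete.
\end{example}

For groups, the augment is provided by the next result, whose proof relies on
work of Delon and Lucas \cite{DL}.

\begin{fact}[{\cite[Section 3.1]{BDJT}}]\label{fact:aug}
For every non-trivial ordered abelian group $G$, there is a non-trivial ordered
abelian group $H$ such that the natural embedding $G\to H\oplus G$ is
elementary.
\end{fact}

\begin{lemma}\label{lem:stack}
Suppose that $G\substruct H\oplus G$. Let $I$ be a linear order, and let
$H_i\equiv H$ for $i\in I$. Then $G\substruct(\bigoplus_{i\in I}H_i)\oplus G$.
\end{lemma}

\begin{proof}
A sum $A\oplus B$ is uniformly interpretable in the two-sorted structure $(A,B)$
with no relations between the sorts. Thus $B\substruct B'$ implies
$A\oplus B\substruct A\oplus B'$. Also, whether $B\substruct A\oplus B$ depends
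only on $\Th(A,B)$, hence only on $\Th(A)$ and $\Th(B)$.

For finite $F\subseteq I$, put $G_F=(\bigoplus_{i\in F}H_i)\oplus G$. By
induction on $|F|$, we get $G_F\equiv G$. Given $i\notin F$, write
$G_F=A\oplus G_{F'}$ with $F'=\{j\in F: j>i\}$. Then
\[
G_F=A\oplus G_{F'}\substruct A\oplus H_i\oplus G_{F'}=G_{F\cup\{i\}}.
\]
So the $G_F$ form a directed elementary system, and its union is an elementary
extension of $G$.
\end{proof}

\begin{theorem}\label{thm:oag}
If $G$ is a non-trivial ordered abelian group, then $\Th(G)$ is Borel complete.
\end{theorem}

\begin{proof}
We may assume that $G$ is countable. Take $H$ as in Fact~\ref{fact:aug}. For
irrational $r>0$, let $p_r(x,y)$ be the partial type which says that $x>0$ and
that, for all positive integers $m,n$, we have $mx<ny$ if $m/n<r$, and $mx>ny$
if $m/n>r$. It is finitely satisfiable in $H$, by multiples of one positive
element. A countable group realises $p_r$ for only countably many $r$.

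The Henkin construction gives a Borel map $r\mapsto H^r$, where $H^r\equiv H$ is
countable and realises $p_r$. The Borel set
$\{(r,r'):H^r\text{ realises }p_{r'}\}$ has countable vertical sections. By
Fubini's theorem, both this set and its mirror image are null. So there are
$r_0,r_1$ such that $H^{r_0}$ omits $p_{r_1}$, $H^{r_1}$ omits $p_{r_0}$, and
$G$ omits both.

For a countable linear order $I$, let
\[
G_I=\Big(\bigoplus_{i\in I}(H^{r_0}\oplus H^{r_1})\Big)\oplus G .
\]
By Lemma~\ref{lem:stack}, $G_I\equiv G$. The map $I\mapsto G_I$ is Borel and
preserves isomorphism, so it remains to recover $I$ from $G_I$.

Call $x\in G_I$ \emph{$j$-marked} if $p_{r_j}(x,y)$ holds for some $y$. In that
case, the first non-zero coordinates of $x$ and $y$ lie in the same summand, and
they realise $p_{r_j}$ there. So the leading summand of a $j$-marked element is
a copy of $H^{r_j}$, and every such copy contains $j$-marked elements. It follows
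that two $0$-marked elements have the same leading summand if and only if no
$1$-marked element lies between them. The set of $0$-marked elements modulo this
relation, with the reversed order, is isomorphic to $I$.
\end{proof}

\section{Augments on Demand}\label{sec:demand}

We now turn to Question~\ref{que:stack}. We first deal with one kind of augment
by adding one sort, and then we iterate.

\subsection{Adding one sort}\label{sec:step}

In this subsection, $T$ is a complete $\Lcal$-theory, $Y$ and $Z$ are sorts, and
$W$ is a finite product of sorts.

\begin{definition}
A \emph{scheme} is a sequence $\Pi=(\pi_k(y,w))_{k<\omega}$ of $\Lcal$-formulas,
with $y$ in $Y$ and $w$ in $W$, such that for every $k$,
\[
T\vdash\forall w\,\forall y\,(\pi_{k+1}(y,w)\to\pi_k(y,w))
\quad\text{and}\quad
T\vdash\forall w\,\exists y\,\pi_k(y,w).
\]
For $e\in W$, an \emph{augment at $e$} is an element satisfying $\pi_k(y,e)$ for
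all $k$.
\end{definition}

In an $\omega$-saturated model there is an augment at every $e$. Other models
may leave some of them out.

\begin{example}
Let $T=\Th(\Zbb,<)$. Let $\pi_k(y,w_1,w_2)$ say that, for every $j\leqslant k$,
if $w_1+2j+1<w_2$ then $w_1+j<y<w_2-j$. If $e_1<e_2$ lie in different copies of
$\zeta$, an augment at $(e_1,e_2)$ is a point in a third copy between them.
\end{example}

Fix a scheme $\Pi$. Let $\Lcal'$ be obtained from $\Lcal$ by adding a sort $P$,
unary predicates $(R_k)_{k<\omega}$ on $P$, and functions
\[
\rho\colon P\to W,\qquad \sigma\colon P\to Z,\qquad f\colon P\times P\to Y,
\]
where $\rho$ stands for a tuple of function symbols. The \emph{label} of
$b\in P$ is the sequence $\lambda(b)\in2^\omega$ with $\lambda(b)(k)=1$ if and
only if $R_k(b)$ holds.

\begin{definition}
The $\Lcal'$-theory $T[\Pi,Z]$ has the following axioms.
\begin{enumerate}
\item[(A1)] The axioms of $T$.
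\item[(A2)] For each $k<\omega$: if $b\neq b'$, $\rho(b)=\rho(b')=e$ and
$\lambda(b)\rest k=\lambda(b')\rest k$, then $\pi_k(f(b,b'),e)$.
\item[(A3)] For each $n\geqslant0$ and $s\in2^{<\omega}$: let
$b_1,\dots,b_n\in P$ be distinct, and let $e\in W$, $z\in Z$ and
$y_0,y_1,y_1',\dots,y_n,y_n'\in Y$. Suppose that
\begin{enumerate}
\item[$(*)$] for each $i$ with $\rho(b_i)=e$, there is $k<|s|$ such that
$\lambda(b_i)\rest k=s\rest k$, $\lambda(b_i)(k)\neq s(k)$, and both
$\pi_k(y_i,e)$ and $\pi_k(y_i',e)$ hold.
\end{enumerate}
Then there is $b\in P\setminus\{b_1,\dots,b_n\}$ whose label extends $s$, with
\[
\rho(b)=e,\quad\sigma(b)=z,\quad f(b,b)=y_0,\quad
f(b,b_i)=y_i,\quad f(b_i,b)=y_i'\quad(1\leqslant i\leqslant n).
\]
\end{enumerate}
Two distinct elements $b,b'\in P$ are \emph{twins over $e$} if
$\rho(b)=\rho(b')=e$ and $\lambda(b)=\lambda(b')$.
\end{definition}

Each instance of (A2) or (A3) mentions only finitely many of the $R_k$, so it is
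a first-order sentence.

\begin{observation}\label{obs:twins}
In a model of $T[\Pi,Z]$:
\begin{enumerate}
\item if $b,b'$ are twins over $e$, then $f(b,b')$ is an augment at $e$, by
(A2);
\item $\sigma$ maps every fibre $\rho^{-1}(e)$ onto $Z$, by (A3) with $n=0$.
\end{enumerate}
\end{observation}

\begin{lemma}\label{lem:canonical}
Let $N\vDash T$ contain an augment at every $e\in W$. Then there is a model $N'$
of $T[\Pi,Z]$ whose $\Lcal$-part is $N$. In particular, $T[\Pi,Z]$ is
consistent.

Moreover, $N'$ can be chosen so that every isomorphism $N_1\to N_2$ extends to
an isomorphism $N_1'\to N_2'$, and so that $N\mapsto N'$ is a Borel map from
countable models to countable models.
\end{lemma}

\begin{proof}
We build $P$ as the union of an increasing sequence $(P^m)_{m<\omega}$, starting
from $P^0=\emptyset$ and keeping (A2) true.

A \emph{request} over $P^m$ consists of data $n,s,b_i,e,z,y_0,y_i,y_i'$ as in
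(A3), with $b_i\in P^m$ and satisfying $(*)$, together with an augment $y^*$ at
$e$. To get $P^{m+1}$, add one new element $b$ for each request. Give it the
label $s$ followed by zeros, and define $\rho(b)$, $\sigma(b)$, $f(b,b)$,
$f(b,b_i)$ and $f(b_i,b)$ as (A3) demands. Write $y^*(b)$ for the augment in the
request. Different requests prescribe $f$ on different pairs, because each of
these pairs contains exactly one new element. On all pairs
$(b,b')\in P^{m+1}\times P^{m+1}$ where $f$ is still undefined, put
$f(b,b')=y^*(b)$.

We check (A2). For the pairs just mentioned, it holds because $y^*(b)$ is an
augment at $\rho(b)$. Consider a pair $(b,b_i)$ or $(b_i,b)$ prescribed by a
request, with $\rho(b_i)=e$. The two labels first differ at the place $k$ given
by $(*)$. The value of $f$ satisfies $\pi_k(y,e)$, and therefore $\pi_j(y,e)$
for all $j\leqslant k$. This is all that (A2) requires.

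Every instance of the hypothesis of (A3) in the union extends to a request over
some $P^m$, since $N$ contains an augment at $e$. So the union satisfies (A3).
Applying this to an $\omega$-saturated $N$ gives consistency.

No choices were made, so isomorphisms extend by induction on $m$. If $N$ is
countable, the elements of $N'$ are named by nested finite tuples of integers,
binary strings and elements of $N$. Whether such a tuple names an element, and
the atomic diagram of these elements, depend on $N$ in a Borel way. Listing the
names in a fixed order gives a Borel map.
\end{proof}

Call an $\Lcal'$-formula \emph{special} if it is a Boolean combination of
formulas $p=p'$, formulas $R_k(p)$, and $\Lcal$-formulas in which some variables
have been replaced by terms $\sigma(p)$, $f(p,p')$ or coordinates of $\rho(p)$.
Here $p$ and $p'$ are variables of sort $P$, possibly the same.

\begin{proposition}\label{prop:qe}
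Modulo $T[\Pi,Z]$, every formula is equivalent to a special formula in the same
free variables. Consequently, $T[\Pi,Z]$ is complete and $T$ is fully embedded
in it.
\end{proposition}

\begin{proof}
Let $M_1,M_2$ be $\omega$-saturated models of $T[\Pi,Z]$. Let $\mathcal I$ be
the set of sort-preserving bijections $h$ from a finite subset of $M_1$ to a
finite subset of $M_2$ such that:
\begin{itemize}
\item the domain of $h$ is closed under $\rho$, $\sigma$ and $f$, and $h$
commutes with these functions;
\item $h$ preserves labels;
\item the restriction of $h$ to the old sorts is $\Lcal$-elementary.
\end{itemize}
No function symbol takes values in $P$, so these maps preserve all atomic
$\Lcal'$-formulas.

\begin{claim*}
$\mathcal I$ has the back-and-forth property.
\end{claim*}

\begin{proof}[Proof of the claim]
By symmetry, it is enough to extend $h\in\mathcal I$ to a given element of
$M_1$. For an element of an old sort, this is possible by saturation of $M_2$.

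So let $b\in P(M_1)$ be outside the domain of $h$, and let $b_1,\dots,b_n$ be
the elements of sort $P$ in this domain. By the previous case, we may assume
that $h$ is defined on
\[
e=\rho(b),\quad z=\sigma(b),\quad y_0=f(b,b),\quad y_i=f(b,b_i),\quad
y_i'=f(b_i,b).
\]
We need an element of $P(M_2)$, different from the $h(b_i)$, which has label
$\lambda(b)$ and satisfies the images of these equations under $h$. By
saturation, it suffices to find, for every large enough $m$, such an element
whose label only agrees with $\lambda(b)$ below $m$.

Take $m$ so large that each $\lambda(b_i)$ either equals $\lambda(b)$ or differs
from it below $m$. Let $s$ be $\lambda(b)\rest m$ followed by the digit
$1-\lambda(b)(m)$. For each $i$, there is then a first place $k\leqslant m$ at
which $\lambda(b_i)$ differs from $s$, and
$\lambda(b_i)\rest k=\lambda(b)\rest k$. If $\rho(b_i)=e$, then (A2) in $M_1$
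gives $\pi_k(y_i,e)$ and $\pi_k(y_i',e)$. Thus $(*)$ holds in $M_1$. It is
preserved by $h$, and (A3) in $M_2$ provides the required element.
\end{proof}

It follows that all maps in $\mathcal I$ are $\Lcal'$-elementary. If two tuples
satisfy the same special formulas, the map between them extends to a member of
$\mathcal I$, by closing under $\rho$, $\sigma$ and $f$. So they have the same
type, and the first assertion follows by compactness.

A special formula without variables of sort $P$ is an $\Lcal$-formula. This
gives completeness and the first condition for full embeddedness. If we
substitute parameters for the variables of sort $P$ in a special formula, we get
a formula equivalent to an $\Lcal$-formula with parameters in old sorts. This
gives the second condition.
\end{proof}

\subsection{The tower}\label{sec:tower}

The new sort can itself be used to code complicated structures, so it has to be
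treated in turn. The process does not interfere with its earlier stages, because
they stay fully embedded.

Fix a complete $\Lcal_0$-theory $T_0$. Fix also a partial type
$\Gamma(u)=\{\gamma_k(u):k<\omega\}$ of $T_0$, with
$\gamma_{k+1}\vdash\gamma_k$, where $u$ ranges over a finite product of sorts
$U$. This type is needed only for Theorem~\ref{thmD}. For Theorems~\ref{thmA}
and~\ref{thmC} we use the \emph{trivial} $\Gamma$, in which $u$ is the empty
tuple and every $\gamma_k$ is true.

The sorts of our final language are those of $\Lcal_0$ together with new sorts
$P_0,P_1,\dots$. A \emph{task} is a triple $(X,Y,Z)$, where $X$ is a finite
product of these sorts and $Y,Z$ are single sorts. List all tasks without
repetition, so that the $n$-th task involves no $P_m$ with $m\geqslant n$. To do
so, fix any enumeration of the tasks and take at step $n$ the first unused task
with this property. There is one, as infinitely many tasks involve only sorts of
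$\Lcal_0$.

Suppose that the complete $\Lcal_n$-theory $T_n$ has been defined, and let
$(X,Y,Z)$ be the $n$-th task. Enumerate the $\Lcal_n$-formulas with variables $x$
in $X$ and $y$ in $Y$ as $(\varphi_i(x,y))_{i<\omega}$. Put
$W=X\times Y\times X\times U$, write $w=(x,y,x',u)$, and define
\begin{align*}
\chi_j(y',w)&=\bigwedge_{i<j}
   \big(\varphi_i(x,y)\leftrightarrow\varphi_i(x',y')\big),\\
\pi_k(y',w)&=\bigwedge_{j\leqslant k}
   \Big(\big(\gamma_j(u)\wedge\exists y''\,\chi_j(y'',w)\big)\to\chi_j(y',w)\Big).
\end{align*}
Then $\Pi_n=(\pi_k)_{k<\omega}$ is a scheme. Indeed, to satisfy $\pi_k$ for a
given $w$, take the largest $j\leqslant k$ for which the premise holds and choose
$y'$ satisfying $\chi_j$. If there is no such $j$, any $y'$ will do. We set
\[
T_{n+1}=T_n[\Pi_n,Z],
\]
with new sort $P_n$, which we also denote by $P_{X,Y,Z}$. Finally, let
$T=\bigcup_nT_n$. We write $\rho$, $\sigma$, $f$ and $\lambda$ for the data
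attached to any of the new sorts.

\begin{lemma}\label{lem:tower}
The theory $T$ is complete, and each $T_n$ is fully embedded in $T$.
\end{lemma}

\begin{proof}
Each $T_m$ is complete by Proposition~\ref{prop:qe}. Any formula, with its
parameters, belongs to some stage $m\geqslant n$. We apply the same proposition
$m-n$ times.
\end{proof}

\begin{lemma}\label{lem:witness}
Let $M\vDash T$, and let $e=(a,c,a',d)\in X\times Y\times X\times U$ be such that
$a\equiv a'$ and $d$ realises $\Gamma$. If $P_{X,Y,Z}$ contains twins over $e$
for some sort $Z$, then there is $c'\in M$ with $ac\equiv a'c'$.
\end{lemma}

\begin{proof}
Say that $(X,Y,Z)$ is the $n$-th task. By Observation~\ref{obs:twins}, $M$
contains an augment $c'$ at $e$ for the scheme $\Pi_n$. Since $a\equiv a'$, each
formula $\chi_j(y'',e)$ has a solution. As $d$ realises $\Gamma$, we get
$\chi_j(c',e)$ for every $j$. So $ac$ and $a'c'$ have the same $\Lcal_n$-type,
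and by Lemma~\ref{lem:tower} they have the same type in $T$.
\end{proof}

\section{Classification of the Countable Models}\label{sec:class}

We keep the notation of Section~\ref{sec:tower}. For a tuple $e$ in $M\vDash T$,
let $S(M,e)$ be the set of types $\tp(a/e)$, where $a$ ranges over the tuples of
$M$. We view them as types in the language with constants for the coordinates of
$e$. Thus they can be compared across models, and they record the length and the
sorts of $e$.

\subsection{Rigid or homogeneous}

\begin{definition}
A tuple $e\in X\times Y\times X\times U$ in a model of $T$ is \emph{rigid} if,
for every sort $Z$, there are no twins over $e$ in $P_{X,Y,Z}$.
\end{definition}

Here is the dichotomy announced in the introduction.

\begin{proposition}\label{prop:dichotomy}
A model of $T$ which realises $\Gamma$ is homogeneous or contains a rigid tuple.
\end{proposition}

\begin{proof}
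Let $d$ realise $\Gamma$. If the model is not homogeneous, there are
$a\equiv a'$ and $c$ such that no $c'$ satisfies $ac\equiv a'c'$. Then
$(a,c,a',d)$ is rigid, by Lemma~\ref{lem:witness}.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $M,N\vDash T$, let $e$ be a rigid tuple in $M$, and let $d$ be any tuple in
$M$. If $S(M,de)=S(N,d'e')$, then there is an isomorphism $M\to N$ sending $de$
to $d'e'$.
\end{lemma}

\begin{proof}
Say $e\in X\times Y\times X\times U$. Let $Q$ be the set of elements of $M$ which
lie in $P_{X,Y,Z}$ for some $Z$ and satisfy $\rho(b)=e$. Define $Q'\subseteq N$
in the same way from $e'$.

The type of a pair over $e$ says whether it is a pair of twins over $e$, so $e'$
is rigid as well. Hence an element of $Q$, or of $Q'$, is determined by its sort
and its label. The type of an element over $e$ says whether it lies in $Q$, and
gives its sort and its label. So the same sorts and labels occur in $Q$ and in
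$Q'$, and there is a unique bijection $g\colon Q\to Q'$ which preserves them.

Let $\bar b$ be a tuple from $Q$. Its type over $de$ is realised over $d'e'$ by
some tuple of $N$, and this tuple can only be $g(\bar b)$. Thus $g$, together
with $de\mapsto d'e'$, is an elementary map. It extends to an elementary
bijection between the definable closures of $Qde$ and $Q'd'e'$. By
Observation~\ref{obs:twins}(2), every element of $M$, of any sort, is
$\sigma(b)$ for some $b\in Q$, and similarly in $N$. So these definable closures
are $M$ and $N$.
\end{proof}

\subsection{Complete invariants}

For a tuple $d$ in $M\vDash T$, put
\[
\Inv(M,d)=\{S(M,de): e\text{ a tuple of }M\}.
\]

\begin{theorem}\label{thm:class}
Let $M,N$ be countable models of $T$, and let $d\in M$ and $d'\in N$ realise
$\Gamma$. The following are equivalent:
\begin{enumerate}
\item $(M,d)\cong(N,d')$;
\item $\Inv(M,d)=\Inv(N,d')$.
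\end{enumerate}
Consequently, isomorphism of countable models of $T\cup\Gamma(d)$, where $d$ is
a tuple of new constants, is Borel reducible to $\jumptwo$.
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Assume (2). If $M$ contains a rigid tuple $e$, then
$S(M,de)=S(N,d'e')$ for some $e'$, and we conclude by Lemma~\ref{lem:rigid}. The
same applies if $N$ contains a rigid tuple.

Otherwise, both models are homogeneous by Proposition~\ref{prop:dichotomy}.
Taking $e$ empty, we get $S(M,d)=S(N,d')$. Suppose that $da\equiv d'a'$, and let
$c\in M$. There are $a'',c''$ in $N$ with $dac\equiv d'a''c''$. Since
$d'a''\equiv d'a'$, homogeneity of $N$ gives $c'$ with $dac\equiv d'a'c'$. The
situation is symmetric, so back-and-forth yields (1).

A type is a subset of a fixed countable set of formulas, so it is coded by a
real. The map which lists the types $\tp(a/de)$, indexed by the tuples $e$ and
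$a$, is Borel. By the equivalence above, it is a reduction to $\jumptwo$.
\end{proof}

\begin{corollary}\label{cor:main}
Every complete countable theory $T_0$ is fully embedded in a complete countable
theory $T$ with $\iso{T}\leqslant_B\jumptwo$. If $T_0$ is decidable, then $T$
can be chosen decidable.
\end{corollary}

\begin{proof}
Use the trivial $\Gamma$, which every model realises, and apply
Lemma~\ref{lem:tower} and Theorem~\ref{thm:class}. If $T_0$ is decidable, all
the enumerations in Section~\ref{sec:tower} can be made effectively. Then $T$ is
recursively axiomatised and complete, hence decidable.
\end{proof}

\begin{remark}\label{rem:lower}
The labels give continuum many types over $\emptyset$. Marker \cite{Mar} showed
that $\jumpone$ is Borel reducible to isomorphism for any complete countable
theory with uncountably many types. So in Corollary~\ref{cor:main} we have
\[
\jumpone\;\leqslant_B\;\iso{T}\;\leqslant_B\;\jumptwo,
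\]
whatever the complexity of $T_0$.
\end{remark}

\begin{remark}\label{rem:onesort}
Having infinitely many sorts is harmless. Let $T^1$ be the usual one-sorted
version of $T$: there is a unary predicate for each sort, functions are replaced
by their graphs, and relations hold only on tuples of the correct sorts. A model
of $T^1$ is a model of $T$ together with a set, possibly empty, of unsorted
points which carry no structure.

In an $\omega$-saturated model of $T^1$, this set is infinite and the sorted part
is an $\omega$-saturated model of $T$. By back-and-forth, $T^1$ is complete, and
the type of a tuple is determined by the $T$-type of its sorted entries and by
the positions of, and equalities among, its unsorted entries. So the predicates
for the sorts of $T_0$ are still stably embedded, with the same induced
structure. A countable model of $T^1$ is determined by its sorted part and its
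number of unsorted points, so the bound $\jumptwo$ is preserved. So is
decidability.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Discrete orders}\label{sec:discrete}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Apply Corollary~\ref{cor:main} to the decidable theory $T_0=\Th(\Zbb,<)$, and
pass to the one-sorted version as in Remark~\ref{rem:onesort}. Let $\theta$ be
the predicate for the sort of $T_0$. Then $\theta$ is stably embedded and
$T_\theta$ is a definitional expansion of $T_0$. So $T_\theta$ is Borel complete
by Example~\ref{ex:zeta}. On the other hand, $\iso{T}$ is Borel reducible to a
Borel relation. It is therefore Borel, and not Borel complete.
\end{proof}

\begin{remark}
Every countable model of $T_\theta$ is the $\theta$-part of a countable model of
$T$, by the omitting types argument of Vaught recalled in
\cite[Section 1]{Tan}. So every order $\sum_I\zeta$ does occur, and one may
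wonder why this does not yield a reduction.

The $\theta$-part of a countable homogeneous model of $T$ is homogeneous, so it
is $\zeta$ or $\sum_\eta\zeta$. For any other $I$, a model with $\theta$-part
$\sum_I\zeta$ contains a rigid tuple. It then names the points of the order by
reals, and its isomorphism type remembers these names as well as $I$.
\end{remark}

\begin{remark}
In place of $\Th(\Zbb,<)$, we can start from the theory of any non-trivial
ordered abelian group, by Theorem~\ref{thm:oag}, or from any completion of Peano
arithmetic, by \cite{CK}. In each case, $T_\theta$ is Borel complete and
$\iso{T}$ is Borel.
\end{remark}

\subsection{Naming a constant}\label{sec:constant}

We now use a non-trivial $\Gamma$. In models which omit it, the new sorts make
no demands.

\begin{proposition}\label{prop:omit}
Let $T$ be built from $T_0$ and $\Gamma$ as in Section~\ref{sec:tower}. Then
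isomorphism of countable models of $T_0$ omitting $\Gamma$ is Borel reducible to
$\iso{T}$.
\end{proposition}

\begin{proof}
Let $N_0\vDash T_0$ be countable and omit $\Gamma$. Suppose that we have built a
countable $N_n\vDash T_n$ whose $\Lcal_0$-part is $N_0$, and consider a
parameter $e=(a,c,a',d)$ for the scheme $\Pi_n$. The tuple $d$ lies in $N_0$, so
$\gamma_j(d)$ fails for some $j$, and then for all larger $j$. Hence
$\pi_k(y',e)$ is equivalent to $\pi_j(y',e)$ for all $k\geqslant j$, and $N_n$
contains an augment at $e$. We can thus define $N_{n+1}=N_n'$ by
Lemma~\ref{lem:canonical}.

The union $N_\omega$ of the $N_n$ is a countable model of $T$, and
$N_0\mapsto N_\omega$ is Borel. An isomorphism between two initial models
extends through all the stages. Conversely, $N_0$ is the $\Lcal_0$-part of
$N_\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Let $T_0$ be the theory of the structure with two unrelated sorts $(\Zbb,<)$ and
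$(\omega,(C_k)_{k<\omega})$, where $C_k=\{n:n\geqslant k\}$. Let
$\Gamma(u)=\{C_k(u):k<\omega\}$, and build $T$ from $T_0$ and $\Gamma$.

The models $(\sum_I\zeta,\omega)$ of $T_0$ omit $\Gamma$. By
Example~\ref{ex:zeta} and Proposition~\ref{prop:omit}, $T$ is Borel complete.

The second sort has quantifier elimination, so $\Gamma$ determines a complete
type of $T_0$. By Lemma~\ref{lem:tower}, it determines a complete type of $T$.
If $d$ realises it in $M\vDash T$, then $\Th(M,d)$ is axiomatised by
$T\cup\Gamma(d)$. Isomorphism for this theory is Borel by
Theorem~\ref{thm:class}.
\end{proof}

\begin{remark}
A result of Rast, quoted in \cite[Section 3]{Tan}, says that $\iso{T}$ and
$\iso{T(c)}$ are simultaneously Borel. In our example, the complexity of $T$
lies in the models which omit the type of the constant. So for a complete theory
$T(c)$, that result must be read as a comparison with the models of $T$ which
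realise the type of $c$. This makes no difference when the type is isolated.
\end{remark}

\bigskip

Our theories have continuum many types, so the construction says nothing about
small theories. It also relies on a generic binary function, and on fibres in
which no point can be chosen definably. We end by asking whether these last two
features are needed.

\begin{question}
Let $T$ be a complete countable theory with a definable infinite discrete linear
order. Is $T$ Borel complete if it is NIP? Is it Borel complete if it has
definable Skolem functions?
\end{question}

\end{document}
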